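# A SHORT PROOF OF PCA CONSISTENCY IN HIGH DIMENSION WITH FIXED SAMPLE SIZE

Claude

*Autonomous unpublished manuscript*

The main theorem of Jung and Marron (2009) describes the sample Principal Component (PC) directions when the dimension grows, the sample size is fixed, and a few population eigenvalues diverge in groups. We give a self-contained proof that uses no estimate of any sample eigenvalue and no induction over the groups. Subspace consistency follows from the least squares property of Principal Component Analysis (PCA) and one triangle inequality. Strong inconsistency holds because the PC directions are linear combinations of the observations. The published statement of subspace consistency omits a rank condition on the leading scores, and a simple example shows that it is false without one. We prove a bound under the published hypotheses alone, which gives subspace consistency under a weak condition of this kind. When the law of the leading scores does not depend on the dimension, that condition is also necessary.

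**1. Introduction and summary.** In High Dimension, Low Sample Size (HDLSS) asymptotics, the dimension $d$ tends to infinity and the sample size $n$ stays fixed. A basic question is whether the sample PC directions $\hat u_i$ then approach the population directions $u_i$. Jung and Marron [6] answered it for covariance matrices whose first $\kappa<n$ eigenvalues form groups, each growing like its own power $d^\alpha$ with $\alpha>1$. Their main theorem has two conclusions:

1. *Subspace consistency*: For $i\le\kappa$, the angle between $\hat u_i$ and the span of the population directions in its group tends to $0$. For a group of size one, this is ordinary consistency.
2. *Strong inconsistency*: For $\kappa<i\le n$, the angle between $\hat u_i$ and $u_i$ tends to $\pi/2$.

The theorem builds on the geometric representation of HDLSS data, due to Hall, Marron and Neeman [5] and Ahn et al. [1]. Its original proof has three stages. The first is a law of large numbers for the Gram matrix. The second seeks the limits of all nonzero sample eigenvalues, by an induction over the groups and repeated use of Weyl's inequalities. The third converts these limits into bounds on the inner products $u_j'\hat u_i$, by another induction. Shen, Shen and Marron [9] obtained a version with rates, for independent scores, in a framework that also lets $n$ grow. The boundary case $\alpha=1$ was studied by Jung, Sen and Marron [7] and, for factor models, by Bernstein et al. [2]. These works also develop the asymptotics of eigenvalues together with those of eigenvectors, and we know of no earlier proof of the theorem that avoids the former.

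Here the second and third stages are replaced by two observations. First, the leading $m$ sample directions fit the data at least as well as the leading $m$ population directions. If $m$ is the last index of a group, the population fit is so good that the two subspaces must nearly coincide. The projection onto a single group is a difference of two such projections, so all groups are handled at once. Second, for $i>\kappa$ the *whole span of the data* is nearly orthogonal to $u_i$, so there is no need to locate $\hat u_i$ within that span.

The tools are not new. The least squares property is classical; see Eckart and Young [3] and Fan [4]. The inequality derived from it, Lemma 1, is a Frobenius norm case of a bound of Luo, Han and Zhang [8, Theorems 2 and 5], in the tradition of Wedin [10]. We use their triangle inequality argument, which takes a few lines in this norm. Lemma 2 is a form of the law of large numbers in [6, Theorem 1], and our last step is a variant, without eigenvalues, of inequality (5.15) there. The contribution is the reduction of the entire theorem to these two lemmas, both of which are proved below in full.

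Section 2 states the lemmas. Section 3 states the main theorem and explains why its published form needs a rank condition. Proofs are collected in Section 4.

1.1. *General setting.* The setting is that of [6], and dependence on $d$ is suppressed. The $d\times n$ matrix $X$, with $d>n$, has independent and identically distributed columns with mean zero and covariance matrix $\Sigma=U\Lambda U'$. The eigenvalues of $\Sigma$ are $\lambda_1\ge\cdots\ge\lambda_d>0$, with orthonormal eigenvectors $u_1,\ldots,u_d$. Let $z_j=(z_{j1},\ldots,z_{jn})$ be the $j$th row of the score matrix $Z=\Lambda^{-1/2}U'X$, so that

$$
X=\sum_{j=1}^d\sqrt{\lambda_j}\,u_jz_j. \tag{1.1}
$$

The entries of $Z$ are uncorrelated, with mean zero and variance one. The sample covariance matrix $S=n^{-1}XX'$ has eigenvalues $\hat\lambda_1\ge\cdots\ge\hat\lambda_d$ and orthonormal eigenvectors $\hat u_1,\ldots,\hat u_d$, with ties broken in any measurable way. Angles lie in $[0,\pi/2]$, and $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix.

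For $0\le m\le d$, put

$$
P_m=\sum_{j\le m}u_ju_j',\qquad \hat P_m=\sum_{j\le m}\hat u_j\hat u_j',\qquad \tau_m=\sum_{j>m}\lambda_j,
$$

and let $Q_m=I-P_m$ and $\hat Q_m=I-\hat P_m$. By (1.1), $\mathrm E\|Q_mX\|^2=n\tau_m$. For a fixed $\kappa<n$, let

$$
s=\min\Big\{\Big\|\sum_{j\le\kappa}\beta_jz_j\Big\|:\ \sum_{j\le\kappa}\beta_j^2=1\Big\}.
$$

Thus $s>0$ exactly when the leading score vectors $z_1,\ldots,z_\kappa$ are linearly independent.

The distributional assumption of [6] is the following.

(a) The fourth moments of the entries of $Z$ are bounded by a constant $B$, and each column of $Z$ is $\rho$-mixing after some permutation of the variables.

Explicitly, let $\pi(j)$ be the position of variable $j$ after the permutation. Any square-integrable function of the variables in positions up to $h$ has absolute correlation at most $\rho(r)$ with any such function of those in positions from $h+r$ on, and $\rho(r)\to0$ as $r\to\infty$. As in [6], $\pi$ may depend on $d$, while $B$ and $\rho$ are understood not to. We use mixing only through the bound

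$$
|\operatorname{Cov}(z_{jt}^2,z_{kt}^2)|\le B\rho(r)\qquad\text{if } |\pi(j)-\pi(k)|\ge r\ge1. \tag{1.2}
$$

**2. Two properties of the data matrix.** The first lemma is deterministic. It bounds the error in the leading subspace by the residual of the population fit.

LEMMA 1. *For $1\le m\le\kappa$,*

$$
s\sqrt{\lambda_m}\,\|\hat P_m-P_m\|\le2\sqrt2\,\|Q_mX\|.
$$

The second lemma concerns the remaining eigenvalues. For $j>\kappa$ let $w_j=\lambda_j/\tau_\kappa$, so that these weights sum to one. The *$\varepsilon_{\kappa+1}$-condition* of [6] is $\sum_{j>\kappa}w_j^2\to0$. It implies that the largest weight, $w_{\kappa+1}$, tends to zero.

LEMMA 2. *Assume* (a) *and the $\varepsilon_{\kappa+1}$-condition. With probability tending to one as $d\to\infty$,*

$$
\|Q_\kappa Xv\|^2\ge\tfrac12\tau_\kappa\|v\|^2\qquad\text{for all }v\in\mathbf R^n. \tag{2.1}
$$

**3. Subspace consistency and strong inconsistency.**

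3.1. *Main theorem.* Fix integers $0=m_0<m_1<\cdots<m_p=\kappa<n$ and exponents $\alpha_1>\cdots>\alpha_p>1$. The $l$th group and its population subspace are

$$
J_l=\{m_{l-1}+1,\ldots,m_l\},\qquad V_l=\operatorname{span}\{u_j:j\in J_l\}.
$$

Empty groups, which [6] permits, can be discarded. If $\kappa=0$, only (3.2) below is asserted. Put $\alpha_{p+1}=1$ and $\gamma=\min_{l\le p}(\alpha_l-\alpha_{l+1})>0$.

THEOREM 1 (Main theorem). *Let $n$ be fixed and $d\to\infty$. Assume* (a) *and*

(b) *$\lambda_i/d^{\alpha_l}\to c_i$ for some $c_i>0$, for all $i\in J_l$ and $l\le p$;*

(c) *the $\varepsilon_{\kappa+1}$-condition, together with $\tau_\kappa=O(d)$.*

*Then*

$$
s\cdot\sin\operatorname{Angle}(\hat u_i,V_l)=O_p(d^{-\gamma/2})\qquad\text{for all } i\in J_l,\ l\le p, \tag{3.1}
$$

*and*

$$
\operatorname{Angle}(\hat u_i,u_i)\xrightarrow{p}\frac\pi2\qquad\text{for all } i=\kappa+1,\ldots,n. \tag{3.2}
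$$

*In particular, under the rank condition*

(d) *$d^{\gamma}s^2\to\infty$ in probability,*

*we have*

$$
\operatorname{Angle}(\hat u_i,V_l)\xrightarrow{p}0\qquad\text{for all } i\in J_l,\ l\le p. \tag{3.3}
$$

Conditions (a)–(c) are the hypotheses of [6, Theorem 2], and (3.3) and (3.2) are its conclusions.

REMARK. Condition (d) holds whenever $1/s=O_p(1)$. It is therefore automatic for Gaussian data, and whenever the first $\kappa$ scores of an observation have a joint density that does not depend on $d$. More generally, it holds if the matrix with rows $z_1,\ldots,z_\kappa$ converges in distribution to a matrix that has full rank almost surely.

REMARK. The proof of (3.1) uses neither mixing, nor fourth moments, nor the $\varepsilon_{\kappa+1}$-condition. The proof of (3.2) uses neither (b) nor the size of $\tau_\kappa$. In particular, $\tau_\kappa/d$ need not have a positive limit, which is taken for granted in (5.4) of [6].

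3.2. *The role of the rank condition.* No rank condition appears in the statement of [6, Theorem 2]. Its proof, in Section 5.2.1 of that paper, treats the blocks of leading scores as having fixed limiting laws and almost surely full rank. Bernstein et al. [2] make an explicit assumption of this kind in their setting. Some such condition is unavoidable.

EXAMPLE 3.1 (Random signs). Let $n=3$, $U=I$ and $\Sigma=\operatorname{diag}(d^3,d^2,1,\ldots,1)$. Let the entries of $Z$ be independent and equal to $\pm1$ with equal probability. Then (a)–(c) hold with $J_1=\{1\}$ and $J_2=\{2\}$.

With probability $1/4$ we have $z_2=\pm z_1$. On this event, every vector $x$ in the column space of $X$ satisfies $|u_2'x|=d^{-1/2}|u_1'x|$. By Lemma 2, with probability tending to one $X$ has rank $3$, and then $\hat u_2$ lies in its column space. Hence $|u_2'\hat u_2|\le d^{-1/2}$ with probability at least $1/4-o(1)$, and (3.3) fails.

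In this example the scores of each single group have full rank, so the condition must involve all the groups jointly. The example also contradicts the eigenvalue bound (5.9) of [6]. That bound would give $\hat\lambda_2\ge d^2$, whereas $\hat\lambda_2\le n^{-1}\|Q_2X\|^2=d-2$ when $P_2X$ has rank one.

The following converse is not needed for Theorem 1. It shows that, for a fixed law of the leading scores, (d) excludes exactly the cases in which the published conclusion is false.

PROPOSITION 1. *Assume* (a)–(c), *with $\kappa\ge1$. If* (3.3) *holds, then $s^2\lambda_1/\tau_\kappa\to\infty$ in probability. Consequently, if the law of $(z_1,\ldots,z_\kappa)$ does not depend on $d$, then each of* (3.3) *and* (d) *is equivalent to the almost sure linear independence of $z_1,\ldots,z_\kappa$.*

**4. Proofs.**

4.1. *Proof of Lemma 1.* Drop the subscript $m$ from the projections. We have $\|PX\|^2=n\sum_i\hat\lambda_i\|P\hat u_i\|^2$, where the weights $\|P\hat u_i\|^2$ lie in $[0,1]$ and sum to $m$. Hence $\|PX\|^2\le n\sum_{i\le m}\hat\lambda_i=\|\hat PX\|^2$. Subtracting from $\|X\|^2$ gives the least squares property $\|\hat QX\|\le\|QX\|$.

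For $y\in\mathbf R^d$, (1.1) and the definition of $s$ give

$$
\|y'PX\|=\Big\|\sum_{j\le m}\sqrt{\lambda_j}\,(y'u_j)z_j\Big\|\ge s\sqrt{\lambda_m}\,\|y'P\|.
$$

Apply this to each row of $\hat Q$, and then write $PX=X-QX$:

$$
s\sqrt{\lambda_m}\,\|\hat QP\|\le\|\hat QPX\|\le\|\hat QX\|+\|\hat QQX\|\le2\|QX\|.
$$

Finally, $\|\hat P-P\|^2=2m-2\operatorname{tr}(\hat PP)=2\|\hat QP\|^2$. $\square$

4.2. *Proof of Lemma 2.* The $n\times n$ matrix $W=\tau_\kappa^{-1}X'Q_\kappa X=\sum_{j>\kappa}w_jz_j'z_j$ has mean $I_n$. For $q\ne t$, independence of the columns of $Z$ gives

$$
\mathrm EW_{qt}^2=\sum_{j,k>\kappa}w_jw_k\,\mathrm E(z_{jq}z_{kq})\,\mathrm E(z_{jt}z_{kt})=\sum_{j>\kappa}w_j^2\to0.
$$

For a diagonal entry, fix $r\ge1$. For each $j$, fewer than $2r$ indices $k$ satisfy $|\pi(j)-\pi(k)|<r$. Bound the covariance by $B$ for these indices and by (1.2) for the others, to get

$$
\operatorname{Var}W_{tt}=\sum_{j,k>\kappa}w_jw_k\operatorname{Cov}(z_{jt}^2,z_{kt}^2)\le B\{2rw_{\kappa+1}+\rho(r)\}.
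$$

Letting $d\to\infty$ and then $r\to\infty$ shows that $\operatorname{Var}W_{tt}\to0$. Thus $\mathrm E\|W-I_n\|^2\to0$. So with probability tending to one $\|W-I_n\|\le\frac12$, which implies (2.1). $\square$

4.3. *Proof of Theorem 1.* We begin with subspace consistency. Let $m=m_l$ with $1\le l\le p$. By (b) and (c), $\lambda_m\sim c_md^{\alpha_l}$ and $\tau_m=O(d^{\alpha_{l+1}})$. Squaring Lemma 1 and taking expectations gives

$$
\mathrm E\big(s^2\|\hat P_m-P_m\|^2\big)\le\frac{8n\tau_m}{\lambda_m}=O(d^{-\gamma}). \tag{4.1}
$$

For $m=m_0=0$ the left side is zero. Now let $i\in J_l$. The projection onto $V_l$ is $P_{m_l}-P_{m_{l-1}}$, while $\hat P_{m_l}-\hat P_{m_{l-1}}$ fixes $\hat u_i$. Therefore

$$
\sin\operatorname{Angle}(\hat u_i,V_l)=\|\hat u_i-(P_{m_l}-P_{m_{l-1}})\hat u_i\|\le\|\hat P_{m_l}-P_{m_l}\|+\|\hat P_{m_{l-1}}-P_{m_{l-1}}\|.
$$

With (4.1) and Markov's inequality, this proves (3.1). Under (d), dividing by $s$ gives (3.3).

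For strong inconsistency, let $\kappa<i\le n$ and work on the event (2.1), whose probability tends to one. There $X$ has rank $n$, so $\hat u_i=Xv$ for some $v\in\mathbf R^n$. Moreover, $1=\|Xv\|^2\ge\|Q_\kappa Xv\|^2\ge\frac12\tau_\kappa\|v\|^2$. By (1.1) and the Cauchy–Schwarz inequality,

$$
(u_i'\hat u_i)^2=\lambda_i(z_iv)^2\le2w_i\|z_i\|^2.
$$

The right side has expectation $2nw_i\to0$, which proves (3.2). $\square$

4.4. *Proof of Proposition 1.* Drop the subscript $\kappa$ from the projections, and put $\eta=\|\hat P-P\|$. By (3.3),

$$
\eta^2=2\kappa-2\operatorname{tr}(\hat PP)=2\sum_{i\le\kappa}\|Q\hat u_i\|^2\xrightarrow{p}0.
$$

Let $\beta$ attain the minimum defining $s$. The vector $\sum_{j\le\kappa}\beta_j\lambda_j^{-1/2}u_j$ has length at least $\lambda_1^{-1/2}$. Normalizing it gives a unit vector $y$ with $Py=y$ and $\|y'X\|\le s\sqrt{\lambda_1}$.

On the event (2.1), we can write $\hat Py=Xv$, and

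$$
\sqrt{\tau_\kappa/2}\,\|v\|\le\|Q\hat Py\|=\|Q(\hat P-P)y\|\le\eta.
$$

Hence, with probability tending to one,

$$
1-\eta\le y'\hat Py=y'Xv\le\eta\,s\sqrt{2\lambda_1/\tau_\kappa}.
$$

Since $\eta\xrightarrow{p}0$, the first assertion follows.

Now suppose that the law of $(z_1,\ldots,z_\kappa)$, and hence that of $s$, does not depend on $d$. By the first assertion, (3.3) forces $\Pr(s=0)=0$. This implies (d), which implies (3.3) by Theorem 1. $\square$
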